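\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lR}{\underline{\mathcal R}}
\newcommand{\uR}{\overline{\mathcal R}}
\newcommand{\V}{\mathcal V}
\newcommand{\gz}{\tilde g_0}
\newcommand{\head}[1]{\bigskip\noindent\textsc{#1:}\ }
\newcommand{\done}{\ $\blacksquare$\bigskip}

\begin{document}
\title[Bias Adjustment and Local Asymptotic Minimax Estimation]{Bias Adjustment and Local Asymptotic Minimax Estimation with Translation-Scale Equivariant Maps: A Correction with Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Song (2014a) asserts that, for a class of nondifferentiable transforms of a regular parameter, a plug-in estimator with a constant bias adjustment is local asymptotic minimax among all estimators. This paper shows that the theorem is false as stated, already for the largest of three normal means under squared error loss. It then gives a short proof of a corrected theorem for the same parameters, models and losses, in which the adjustment is a function rather than a constant. The original risk bound is shown to be valid and sharp when the regular parameter has two entries.

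\medskip
\noindent\textsc{Key words.} Nonregular Parameters; Directional Differentiability; Bias Adjustment; Local Asymptotic Minimax Estimation.

\medskip
\noindent\textsc{AMS Classification.} 62C20, 62G20.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with how well one can estimate
\begin{equation*}
\theta=f(g(\beta)),
\end{equation*}
when $\beta\in\R^d$ admits an efficient estimator $\hat\beta$, the map $g$ commutes with translations and changes of scale, and $f$ is piecewise linear with at most one kink. According to Song (2014a), the smallest local asymptotic maximal risk among all estimators is attained by
\begin{equation}\label{plug}
f\big(g(\hat\beta)+c/\sqrt n\big)
\end{equation}
for a suitable number $c$. That statement has no proof at full strength, simple or otherwise, because it is false. Here are two counterexamples. In both, the data are i.i.d.\ $N(\beta,I_d)$, the point of localization is $\beta_0=0$, and risk means $n$ times the mean squared error.

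\head{Example 1 (Average Plus Dispersion)} Let $\theta=\bar\beta+\{\sum_j(\beta_j-\bar\beta)^2\}^{1/2}$, where $\bar\beta$ is the average of the entries of $\beta$. With $d=73$, the asserted lower bound exceeds $18$, while an explicit estimator has risk below $17$ for every $\beta$ and every $n$. The ratio of the bound to the maximal risk of this estimator diverges with $d$. The whole calculation takes a few lines and appears in Section 3.1.\ $\blacksquare$

\head{Example 2 (The Best of Three Treatments)} Let $\theta=\max\{\beta_1,\beta_2,\beta_3\}$, the first parameter that Song (2014a) mentions. A small oscillating perturbation of the best estimator of the form (\ref{plug}) has strictly smaller maximal risk.\done

The results that replace the theorem are as follows. First, the lower bound becomes true for all estimators once the number $c$ is allowed to be a function of the Gaussian observation in the limit problem. Second, estimators that use no knowledge of the true distribution come arbitrarily close to this bound, so it is the exact local asymptotic minimax risk. Third, the original bound is correct for $d=2$, so that Example 2 has the smallest possible dimension. Fourth, the simulation-based estimator of Song (2014a) does as well as the best constant adjustment, provided that its truncation level is sent to infinity. No assumption is added to those of that paper.

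The proofs use much less machinery than the original arguments. The lower bound comes from averaging the loss over finitely many local alternatives and minimizing under the expectation sign. No convolution theorem or deficient limit distribution is involved. The upper bound comes from the fact that a uniform distribution on a large cube barely changes under a small shift. Neither upper bound in this paper requires maximal inequalities or rates of convergence.

Much of what is used here has a long history. That the Gaussian limit problem bounds the local asymptotic risk from below is the principle of H\'ajek (1972) and Le Cam (1972), and the equality of minimax and least favorable Bayes risks goes back to Wald (1950). The corrected lower bound is an instance of these principles, and we prove both in the form required. Blumenthal and Cohen (1968) established minimaxity of the larger of two observations in symmetric location families under squared error loss, which anticipates the result for $d=2$. For directionally differentiable maps, Fang (2014) obtained risk bounds within a class of plug-in estimators, and Ponomarev (2022), as described by Kido (2023), placed constant adjustments both inside and outside the map. Takatsu and Kuchibhotla (2024) derived van Trees type lower bounds on the mean squared error of arbitrary estimators of nonsmooth functionals. The improved estimator in Example 1 is the usual estimator of the norm of a normal mean; see Collier, Comminges and Tsybakov (2017). The perturbation in Example 2 is in the spirit of Shao and Strawderman (1996), who improved on a kinked estimator of a nonnegative normal mean. We know of no earlier counterexample to the theorem.

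Section 2 describes the set-up. Section 3 states the results, and Section 4 concludes. The Appendix contains the proofs of the theorems.

\section{The Parameter and the Local Experiments}

Throughout, $d\ge2$, $\one$ is the vector of ones, $\|\cdot\|$ is the Euclidean or the $L_2$ norm, and $x_+\equiv\max\{x,0\}$. Each assumption below is implied by the one with the same number in Song (2014a).

\head{Assumption 1} (i) $g:\R^d\to\R$ is Lipschitz, has one-sided directional derivatives everywhere, and satisfies $g(ux+c\one)=ug(x)+c$ for $u\ge0$ and $c\in\R$.

\noindent(ii) $f:\R\to\R$ is continuous, with slope $a_1$ to the right of a point $x_0$ and slope $a_2$ to its left. (The identity map is included.)\bigskip

We observe i.i.d.\ $Y_1,\dots,Y_n$. Fix a distribution $P_0$ in the model and a linear tangent set $H\subset L_2(P_0)$ with closure $\bar H$. Each $h\in H$ is the score of a given path $t\mapsto P_t$ in the model that is differentiable in quadratic mean at $P_0$. The path for $h=0$ is constant. Let $P_{n,h}$, $\E_h$ and $\beta_n(h)$ denote the law of the sample, the expectation, and the value of $\beta$ at $t=1/\sqrt n$. Put $\beta_0\equiv\beta(P_0)$, and let $L_{n,h}$ be the density with respect to $P_{n,0}$ of the absolutely continuous part of $P_{n,h}$. Scores have mean zero, and under $P_{n,0}$,
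\begin{equation}\label{lan}
\log L_{n,h}=\frac1{\sqrt n}\sum_{i=1}^nh(Y_i)-\frac12\|h\|^2+o_P(1).
\end{equation}
(See Lemma 3.10.11 of van der Vaart and Wellner (1996).)

\head{Assumption 2} There are $\dot\beta_1^*,\dots,\dot\beta_d^*\in\bar H$ such that, for every $h\in H$,
\[
\sqrt n(\beta_n(h)-\beta_0)\to\dot\beta(h)\equiv(\langle\dot\beta_i^*,h\rangle)_{i=1}^d .
\]

\head{Assumption 3} The matrix $\Sigma\equiv(\langle\dot\beta_i^*,\dot\beta_j^*\rangle)_{i,j}$ is nonsingular.\bigskip

Let $Z\sim N(0,\Sigma)$. Write $\gz(z)$ for the derivative of $g$ at $\beta_0$ in the direction $z$. It is Lipschitz and satisfies $\gz(uz+c\one)=u\gz(z)+c$ for $u\ge0$. Let $s$ equal $|a_1|$, $|a_2|$ or $\max\{|a_1|,|a_2|\}$ according as $g(\beta_0)$ is above, below or equal to $x_0$.

\section{Local Asymptotic Minimax Risk and Bias Adjustment}

\subsection{Loss Functions and Constant Adjustments}

The loss is a function $\tau$ of the absolute normalized error.

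\head{Assumption 4} $\tau:[0,\infty)\to[0,\infty)$ is nondecreasing, convex and not identically zero, with $\tau(0)=0$. For $0<M<\infty$, the map $\tau_M\equiv\min\{\tau,M\}$ is Lipschitz with constant $C_M$.\bigskip

Let $H_{n,b}\equiv\{h\in H:\sqrt n\|\beta_n(h)-\beta_0\|\le b\}$. For a sequence $\hat\theta$ of possibly randomized estimators, define
\[
\lR_M(\hat\theta)\equiv\sup_{b<\infty}\ \liminf_{n\to\infty}\ \sup_{h\in H_{n,b}}
\E_h\,\tau_M\big(\sqrt n\,|\hat\theta-f(g(\beta_n(h)))|\big),
\]
where $\tau_\infty\equiv\tau$. Define $\uR_M(\hat\theta)$ in the same way with $\limsup$. For a Borel function $c:\R^d\to\R$, put
\[
B(c;s)\equiv\sup_{r\in\R^d}\E\,\tau\big(s\,|\gz(Z+r)-\gz(r)+c(Z+r)|\big).
\]
The two candidates for the minimax risk are
\[
B^*(s)\equiv\inf_{c\text{ constant}}B(c;s)
\qquad\text{and}\qquad
V(s)\equiv\inf_{c\text{ Borel}}B(c;s).
\]
The upper bounds require preliminary estimators.

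\head{Assumption 5} The estimators $\hat\beta$ and $\hat\Sigma$, the latter positive semidefinite, satisfy $\hat\Sigma\to_P\Sigma$ and $\sqrt n(\hat\beta-\beta_n(h_n))\to_dZ$ under $P_{n,h_n}$, for every sequence $h_n\in H$.\bigskip

We recall the estimator of Song (2014a), writing $K$ for the truncation level called $M_1$ there. As $n\to\infty$, let $\varepsilon_n\downarrow0$, $\sqrt n\varepsilon_n\to\infty$, $\eta_n\downarrow0$ and $L\to\infty$. Set $\hat g_n(z)\equiv\{g(\hat\beta+\varepsilon_nz)-g(\hat\beta)\}/\varepsilon_n$. Let $\hat s$ be $|a_1|$ if $g(\hat\beta)>x_0+\varepsilon_n$, be $|a_2|$ if $g(\hat\beta)<x_0-\varepsilon_n$, and be $\max\{|a_1|,|a_2|\}$ otherwise. With independent simulated draws $\xi_i\sim N(0,I_d)$, let
\[
\hat B_K(c)\equiv\sup_{r\in[-K,K]^d}\frac1L\sum_{i=1}^L
\tau_K\big(\hat s\,|\hat g_n(\hat\Sigma^{1/2}\xi_i+r)-\hat g_n(r)+c|\big).
\]
Let $\hat c_K$ be the largest point of $[-K,K]$ at which $\hat B_K$ is within $\eta_n$ of its minimum over that interval. The estimator is $\tilde\theta_K\equiv f(g(\hat\beta)+\hat c_K/\sqrt n)$.

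Theorems 1 and 3 of Song (2014a) make the first of the following assertions, and Theorems 2 and 4 there make the second:
\begin{align}
\lR_\infty(\hat\theta)&\ge B^*(s)\quad\text{for every sequence of estimators }\hat\theta,\tag{L}\\
\uR_M(\tilde\theta_K)&\le B^*(s)\quad\text{whenever }K\ge M.\tag{U}
\end{align}

To examine them, take $Y_i\sim N(\beta,\Sigma)$ with $\Sigma$ known, $\beta_0=0$, $f$ the identity, $\hat\beta$ the sample mean, and $\hat\Sigma=\Sigma$. We call this \emph{the normal model}. It meets all the conditions of Song (2014a), with $\gz=g$ and $s=1$. The statistic $X\equiv\sqrt n\hat\beta$ is distributed exactly as $Z+r$, where $r=\sqrt n\beta$. The estimator $\delta(X)/\sqrt n$ therefore violates (L) as soon as
\begin{equation}\label{viol}
\sup_r\E\,\tau(|\delta(Z+r)-g(r)|)<B^*(1).
\end{equation}
Its absolute value then violates (L) for the kinked map $f(x)=|x|$ as well.

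\head{Example 1 (Continued)} Let $\Sigma=I_d$, $\tau(x)=x^2$, $k\equiv d-1$, $\Pi x\equiv x-\bar x\one$, and $g(x)=\bar x+\|\Pi x\|$. This map is convex and satisfies Assumption 1(i). Note that $\bar Z\sim N(0,1/d)$ is independent of $\Pi Z$.

Consider any rule $g(X+w)+c$ with constant $w\in\R^d$ and $c\in\R$. Its risk is $1/d+\E\Delta_r^2$, where
\[
\Delta_r\equiv\|\Pi(Z+r+w)\|-\|\Pi r\|+\bar w+c .
\]
Put $a\equiv\|\Pi w\|+|\bar w+c|$, and write $\Pi w=\|\Pi w\|e$ with $e$ a unit vector orthogonal to $\one$. As $t\to\infty$, $\Delta_{\pm te}\to\pm(e^\top Z+\|\Pi w\|)+\bar w+c$ in $L_2$. Hence $\sup_r\E\Delta_r^2\ge a^2$. Also $\Delta_0$ is within $a$ of $\|\Pi Z\|$, so $(\E\Delta_0^2)^{1/2}\ge\sqrt k-a$. The maximal risk is thus at least $1/d+k/4$. In particular,
\[
B^*(1)\ge1/d+k/4 .
\]

Now let $T\equiv\|\Pi X\|^2-k$ and $\delta(X)\equiv\bar X+\sqrt{T_+}$. With $t\equiv\|\Pi r\|$, the variable $T$ has mean $t^2$ and variance $2k+4t^2$. The squared error $(\sqrt{T_+}-t)^2$ is at most $|T-t^2|$, and for $t>0$ it is also at most $(T-t^2)^2/t^2$. Its expectation is therefore at most $\min\{\sqrt{2k+4t^2},\,4+2k/t^2\}$. Using the first entry when $t^2\le\sqrt{2k}$ and the second otherwise, we find
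\[
\sup_r\E(\delta(Z+r)-g(r))^2\le1/d+4+\sqrt{2k}.
\]
For $k=72$ we have $4+\sqrt{2k}=16<18=k/4$. Thus (\ref{viol}) holds and (L) is false. The calculation also shows that a constant adjustment $w$ inside $g$ does not restore minimaxity.\done

The next theorem shows that neither a high dimension nor a curved map is needed.

\head{Theorem 1} \emph{Consider the normal model with $g(x)=\max\{x_1,x_2,x_3\}$, $\Sigma=\sigma^2I_3$ and $\tau(x)=x^2/\sigma^2$.}

\noindent(i) \emph{Assertion} (L) \emph{fails for $\sigma=1$.}

\noindent(ii) \emph{Assertion} (U) \emph{fails for some $\sigma$ and some $K=M$.}\bigskip

The source of (i) is the proof of Lemma 3 in Song (2014a). There the noise distribution $F$ is constructed after $r$ has been fixed, and it depends on $r$. The supremum over $r$ is then taken as though a single $F$ served for all $r$. The corrigendum to that paper concerns two other steps and leaves this one in place. The counterexamples apply equally to Theorem 1 of Song (2014b). The failure in (ii) is minor: the argument given for (U) sends $K$ to infinity, while the statement keeps it fixed.

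\subsection{The Corrected Bound and Its Attainment}

The correction consists of replacing $B^*(s)$ by $V(s)$.

\head{Theorem 2} \emph{Under Assumptions 1--4, with infima over all sequences of estimators,}
\[
\inf_{\hat\theta}\lR_\infty(\hat\theta)\ \ge\ \sup_{M<\infty}\inf_{\hat\theta}\lR_M(\hat\theta)\ \ge\ V(s).
\]

To attain the bound, one would like to evaluate a good function $c$ at $\sqrt n(\hat\beta-\beta_0)$, but $\beta_0$ is unknown. We use instead a random origin near $\hat\beta$, so diffuse that it is nearly independent of $\hat\beta$. This combines two familiar ideas: Le Cam's coarsening of a preliminary estimator, and the approximate invariance of wide uniform distributions that underlies the Hunt--Stein theorem.

Fix a sequence $c_1,c_2,\dots$ of compactly supported Lipschitz functions that is dense in $L_1(\R^d)$. Fix $K>0$ and an integer $m\ge1$, and let $Q\equiv[-K,K]^d$. For a function $\chi$, a covariance matrix $S$, and $\xi\sim N(0,I_d)$, define
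\[
J(c;\chi,S)\equiv\sup_{z\in Q}\E\,\tau_K\big(|\chi(z+S^{1/2}\xi)-\chi(z)+c(z+S^{1/2}\xi)|\big).
\]
Draw $U$ uniformly from $Q$, independently of the data, and set
\[
\hat\chi(z)\equiv\sqrt n\,(f\circ g)\Big(\hat\beta+\frac{z-U}{\sqrt n}\Big),
\qquad \hat J_j\equiv J(c_j;\hat\chi,\hat\Sigma).
\]
Then draw $\hat\jmath\in\{1,\dots,m\}$ with probabilities proportional to $(\min_{i\le m}\hat J_i+1/K-\hat J_j)_+$. This selects a near minimizer in a way that is continuous in $(\hat J_j)_{j\le m}$. The estimator is
\[
\hat\theta_{K,m}\equiv f(g(\hat\beta))+c_{\hat\jmath}(U)/\sqrt n .
\]

\head{Theorem 3} \emph{Under Assumptions 1--5, for every $M<\infty$,}
\[
\limsup_{K\to\infty}\ \limsup_{m\to\infty}\ \uR_M(\hat\theta_{K,m})\le V(s).
\]

By Theorems 2 and 3, both $\inf_{\hat\theta}\lR_M(\hat\theta)$ and $\inf_{\hat\theta}\uR_M(\hat\theta)$ increase to $V(s)$ as $M\to\infty$. The truncation of the loss in the upper bound is the same as in (U).

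\subsection{What Constant Adjustments Achieve}

The original bound is correct when $\gz$ has at most two linear pieces.

\head{Theorem 4} \emph{Let Assumptions 1--4 hold, and suppose that $\gz(z)=u^\top z+\kappa|v^\top z|$ for some $u,v\in\R^d$ and $\kappa\in\R$, as is always the case when $d=2$. Then $V(s)=B^*(s)=B(0;s)$, so that} (L) \emph{holds. If Assumption 5 also holds, then $\uR_M(f(g(\hat\beta)))\le B^*(s)$ for every $M<\infty$.}\bigskip

This covers $|\beta_1|$, $\max\{\beta_1,0\}$, $\max\{\beta_1,\beta_2\}$ and $|\max\{\beta_1,\beta_2\}|$, for every $\Sigma$ and every loss in Assumption 4. None of these parameters calls for any bias adjustment. For general $g$, assertion (U) holds in the following limiting form.

\head{Theorem 5} \emph{Under Assumptions 1--5, for every $M<\infty$,}
\[
\limsup_{K\to\infty}\uR_M(\tilde\theta_K)\le B^*(s).
\]

\section{Conclusion}

The local asymptotic minimax risk for $f(g(\beta))$ is $V(s)$, the maximal risk under the best adjustment function. It agrees with the value $B^*(s)$ of the best constant adjustment in two dimensions. It is strictly smaller for the largest of three independent normal means with equal variances, and it can be smaller by an arbitrarily large factor in higher dimensions. The estimators of Theorem 3 serve to show that the bound is sharp, and their efficient computation is not addressed here.

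\section{Appendix: Proofs of the Theorems}

We begin with the corrected theorem and prove Theorem 1 last. Let $\tilde f$ be the directional derivative of $f$ at $g(\beta_0)$, and define
\[
\psi_n(z)\equiv\sqrt n\{f(g(\beta_0+z/\sqrt n))-f(g(\beta_0))\},\qquad\psi\equiv\tilde f\circ\gz .
\]
The maps $\psi_n$ share a Lipschitz constant and converge pointwise to $\psi$. Hence they converge uniformly on bounded sets. The same holds for the difference quotients of $g$.

For a continuous $\chi:\R^d\to\R$, a Borel rule $\delta:\R^d\to\R$ and a finitely supported prior $\pi$, let
\begin{gather*}
R_\chi(\delta,r)\equiv\E\,\tau(|\delta(Z+r)-\chi(r)|),\\
\V(\chi)\equiv\inf_\delta\sup_rR_\chi(\delta,r),\qquad
\rho(\pi;\chi)\equiv\inf_\delta\sum_r\pi_rR_\chi(\delta,r).
\end{gather*}
Observe that $V(s)=\V(s\gz)$. We use the theorem of Koml\'os (1967): a sequence of random variables bounded in $L_1$ has a subsequence whose Ces\`aro means converge almost surely to a finite limit.

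\head{Lemma A1} \emph{$\V(\chi)=\sup_\pi\rho(\pi;\chi)$, where $\pi$ ranges over finitely supported priors.}

\head{Proof} Call the supremum $v$. Clearly $v\le\V(\chi)$, so assume $v<\infty$. Let $I_k$ be finite sets that contain $0$ and increase to the set of rational points. By convexity of $\tau$, the set
\[
\mathcal S_k\equiv\{x\in\R^{I_k}:\text{for some bounded }\delta,\ x_r\ge R_\chi(\delta,r)\text{ for all }r\in I_k\}
\]
is convex. If it missed the open orthant $\{x:\max_rx_r<v+1/k\}$, a separating hyperplane would give a prior $\pi$ on $I_k$ with $\sum_r\pi_rx_r\ge v+1/k$ on $\mathcal S_k$. Clipping a rule to $[\min_{I_k}\chi,\max_{I_k}\chi]$ does not raise its risk on $I_k$, so $\rho(\pi;\chi)>v$ would follow. Hence some bounded $\delta_k$ has risk at most $v+1/k$ on $I_k$.

Since $\tau$ grows at least linearly, $\delta_k(Z)$ is bounded in $L_1$. By Koml\'os's theorem, the Ces\`aro means of a subsequence converge Lebesgue almost everywhere to a Borel rule $\delta$. Convexity and Fatou's lemma give $R_\chi(\delta,r)\le v$ for rational $r$. Writing $R_\chi(\delta,r)$ as an integral against the $N(r,\Sigma)$ density, we see from Fatou's lemma that it is lower semicontinuous in $r$. The bound therefore holds for all $r$.\ $\blacksquare$

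\head{Lemma A2} (i) \emph{Let $\chi,\chi'$ be continuous. Suppose that for each finite $I\subset\R^d$ there are $y\in\R^d$, $a\in\R$ and a sign such that $\chi'(r+y)=\pm\chi(r)+a$ on $I$. Then $\V(\chi')\ge\V(\chi)$.}

\noindent(ii) \emph{$\V(\psi)=V(s)$.}

\head{Proof} (i) Let $\pi$ be supported on $I$, and let $\pi'$ be its translate by $y$. The correspondence $\delta'(x+y)=\pm\delta(x)+a$ between rules shows that $\rho(\pi';\chi')=\rho(\pi;\chi)$. Apply Lemma A1.

(ii) As $\tilde f$ is $s$-Lipschitz, the rule $\tilde f\circ(\gz+c)$ has maximal risk at most $B(c;s)$. Hence $\V(\psi)\le V(s)$. Conversely, $\tilde f(x)=\pm sx$ on one of the two half-lines, and translation by a suitable multiple of $\one$ moves the values of $\gz$ on any finite set into that half-line. Part (i) gives $\V(\psi)\ge\V(s\gz)$.\ $\blacksquare$

\head{Proof of Theorem 2} The first inequality is trivial. Let $\pi$ put masses $\pi_j$ at $r_j$, $j\le k$, and take $M>\tau(\max_{i,j}|\psi(r_i)-\psi(r_j)|)$. By Lemmas A1 and A2, it is enough to show that $\lR_M(\hat\theta)\ge\rho(\pi;\psi)$ for every $\hat\theta$. The function
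\[
\Phi(l,y)\equiv\inf_{t\in\R}\sum_{j}\pi_jl_j\,\tau_M(|t-y_j|),\qquad l\in[0,\infty)^k,\ y\in\R^k,
\]
is nonnegative, and it is continuous because $\tau_M$ is bounded and Lipschitz.

Take any $h_1,\dots,h_k\in H$ and $b>\max_j\|\dot\beta(h_j)\|$. Put $T_n\equiv\sqrt n\{\hat\theta-f(g(\beta_0))\}$ and $y_{n,j}\equiv\psi_n(\sqrt n(\beta_n(h_j)-\beta_0))$, so that $y_{n,j}\to\psi(\dot\beta(h_j))$. For large $n$ all the $h_j$ lie in $H_{n,b}$, and the maximal risk over $H_{n,b}$ is at least
\[
\sum_j\pi_j\E_{h_j}\tau_M(|T_n-y_{n,j}|)
\ge\E_0\sum_j\pi_jL_{n,h_j}\tau_M(|T_n-y_{n,j}|)
\ge\E_0\,\Phi\big((L_{n,h_j})_j,(y_{n,j})_j\big).
\]
The estimator no longer appears on the right. By (\ref{lan}), the central limit theorem and the portmanteau theorem,
\begin{equation}\label{low}
\lR_M(\hat\theta)\ge\E\,\Phi\big((e^{\zeta_j-\|h_j\|^2/2})_j,\ (\psi(\dot\beta(h_j)))_j\big),
\end{equation}
where $(\zeta_j)$ is centered normal with covariances $\langle h_i,h_j\rangle$.

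Now let $h_j$ tend to $\sum_i(\Sigma^{-1}r_j)_i\dot\beta_i^*\in\bar H$. Then $\dot\beta(h_j)\to r_j$ and $\langle h_i,h_j\rangle\to r_i^\top\Sigma^{-1}r_j$. A second use of the portmanteau theorem turns (\ref{low}) into
\[
\lR_M(\hat\theta)\ge\E\inf_t\sum_j\pi_j\,e^{r_j^\top\Sigma^{-1}Z-r_j^\top\Sigma^{-1}r_j/2}\,\tau_M(|t-\psi(r_j)|).
\]
We may confine $t$ to the interval spanned by the $\psi(r_j)$, where the truncation at $M$ is inactive. The exponential is the density of $N(r_j,\Sigma)$ relative to $N(0,\Sigma)$. Choosing the first $\epsilon$-minimizer $t=\delta(Z)$ from a countable dense subset of the interval gives a Borel rule. Hence the right side is at least $\rho(\pi;\psi)-\epsilon$ for every $\epsilon>0$.\done

The upper bounds share one reduction. Given $b$, choose $h_n\in H_{n,b}$ within $1/n$ of the maximal risk. Pass to a subsequence along which the $\limsup$ is attained and, under $P_{n,h_n}$,
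\begin{equation}\label{seq}
r_n\equiv\sqrt n(\beta_n(h_n)-\beta_0)\to r,\qquad
Z_n\equiv\sqrt n(\hat\beta-\beta_n(h_n))\to_dZ,\qquad\hat\Sigma\to_P\Sigma .
\end{equation}
It suffices to bound the limiting risk along such sequences by a quantity free of $r$. We pass to limits with the extended continuous mapping theorem: if $X_n\to_dX$, and $F_n(x_n)\to F(x)$ whenever $x_n\to x$, then $F_n(X_n)\to_dF(X)$ (van der Vaart and Wellner (1996), Theorem 1.11.1).

\head{Proof of Theorem 3} The criterion $J$ is unaffected by adding a constant to $\chi$. For every Borel $c$ and $T>0$,
\begin{equation}\label{cont}
|J(c;\chi,\Sigma)-J(c;\chi',\Sigma)|\le2C_K\sup_{[-K-T,K+T]^d}|\chi-\chi'|+KP\{\|Z\|>T\}.
\end{equation}
Also, replacing $\Sigma$ by $S$ changes $J(c_j;\chi,\Sigma)$ by at most $C_K\operatorname{Lip}(\chi+c_j)\,\E\|(S^{1/2}-\Sigma^{1/2})\xi\|$. Therefore, whenever $y_n\to y$ and $S_n\to\Sigma$,
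\[
J(c_j;\psi_n(y_n+\cdot),S_n)\to J_j(y)\equiv J(c_j;\psi(y+\cdot),\Sigma).
\]
Let $w_j(y)$ be the selection probabilities computed from $(J_j(y))_{j\le m}$.

Up to an additive constant, $\hat\chi=\psi_n(r_n+Z_n-U+\cdot)$. The normalized error of the estimator is $\psi_n(r_n+Z_n)-\psi_n(r_n)+c_{\hat\jmath}(U)$. Along (\ref{seq}), the risk thus converges to $\E F(Z,U-Z)$, where $Z$ and $U$ are independent and
\[
F(x,u)\equiv\sum_{j\le m}w_j(r-u)\,\tau_M\big(|\psi(r+x)-\psi(r)+c_j(u+x)|\big)\in[0,M].
\]
The uniform distributions on $Q$ and $Q-x$ are within $\sum_i|x_i|/(2K)$ in total variation. Conditioning on $Z$, we obtain
\[
\E F(Z,U-Z)\le\E F(Z,U)+\frac M{2K}\sum_i\E|Z_i| .
\]
For $u\in Q$ and $K\ge M$, taking $z=u$ in the supremum that defines $J_j(r-u)$ gives
\[
\E F(Z,u)\le\sum_{j\le m}w_j(r-u)J_j(r-u)\le\min_{j\le m}J_j(r-u)+1/K .
\]
Consequently,
\begin{equation}\label{up}
\uR_M(\hat\theta_{K,m})\le\sup_y\min_{j\le m}J_j(y)+\frac1K\Big(1+\frac M2\sum_i\E|Z_i|\Big).
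\end{equation}

It remains to bound the first term as $m\to\infty$. Given $y$ and a rule $\delta$, the function $c\equiv(\delta-\psi)(y+\cdot)$ satisfies $J(c;\psi(y+\cdot),\Sigma)\le\sup_rR_\psi(\delta,r)$. By truncation and density in $L_1$, $c$ is an almost everywhere limit of functions $c_j$. The densities of $Z+z$, $z\in Q$, have a common integrable envelope, so dominated convergence yields $\inf_jJ_j(y)\le\V(\psi)$ for each $y$.

The maps $\psi(y+\cdot)-\psi(y)$ vanish at zero and share a Lipschitz constant. By the Arzel\`a--Ascoli theorem and (\ref{cont}), for each $\epsilon>0$ there are finitely many points $y_i$ such that every $y$ satisfies $\sup_j|J_j(y)-J_j(y_i)|\le\epsilon$ for some $i$. For large $m$ we have $\min_{j\le m}J_j(y_i)\le\V(\psi)+\epsilon$ for all these $i$. The first term in (\ref{up}) is then at most $\V(\psi)+2\epsilon$. Let $\epsilon\to0$ and $K\to\infty$, and use Lemma A2(ii).\ $\blacksquare$

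\head{Proof of Theorem 4} If $d=2$, then $\gz(z)=z_2+\gz(z_1-z_2,0)$. A positively homogeneous function of one variable $t$ is a linear combination of $t$ and $|t|$, so $\gz$ has the stated form.

In general we may take $v^\top\Sigma v=1$, with $\kappa=0$ if $\gz$ is linear. Put $D\equiv v^\top Z$ and write $u^\top Z=A+\alpha D$, where $A$ is centered normal and independent of $D$. Then $\gz(Z+r)-\gz(r)-A$ is a function of $D$ bounded in absolute value by $(|\alpha|+|\kappa|)|D|$. Choose $e\in\{-1,1\}$ with $|\alpha+e\kappa|=|\alpha|+|\kappa|$, and let $w\equiv u+e\kappa v$. For any centered normal $N$, the map $t\mapsto\E\,\tau(|N+t|)$ is even and convex, hence nondecreasing in $|t|$. Conditioning on $D$ gives
\[
B(0;s)\le\E\,\tau(s|A+(\alpha+e\kappa)D|)=\E\,\tau(s|w^\top Z|).
\]

On the half-space $\{z:ev^\top z\ge0\}$ we have $\gz(z)=w^\top z$, and any finite set can be translated into it. By Lemma A2(i), $V(s)$ is at least the minimax risk for estimating $sw^\top r$. Under the prior $r\sim N(0,\lambda\Sigma)$, the posterior is normal with covariance $\lambda\Sigma/(1+\lambda)$. By the monotonicity just noted, the posterior mean is a Bayes rule, with Bayes risk $\E\,\tau(s\sqrt{\lambda/(1+\lambda)}\,|w^\top Z|)$. Letting $\lambda\uparrow\infty$, we conclude that
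\[
V(s)\ge\E\,\tau(s|w^\top Z|)\ge B(0;s)\ge B^*(s)\ge V(s).
\]
Theorem 2 now gives (L). Along (\ref{seq}), the risk of $f(g(\hat\beta))$ tends to $\E\,\tau_M(|\psi(Z+r)-\psi(r)|)$, which is at most $B(0;s)$.\ $\blacksquare$

\head{Proof of Theorem 5} The map $f$ is $s$-Lipschitz near $g(\beta_0)$. Along (\ref{seq}), with probability tending to one, the absolute normalized error of $\tilde\theta_K$ is therefore at most $s|W_n+\hat c_K|$, where
\[
W_n\equiv\sqrt n\{g(\hat\beta)-g(\beta_n(h_n))\}\to_dW(r)\equiv\gz(Z+r)-\gz(r).
\]
We may thus assume $s>0$ and $B^*(s)<\infty$. Put $\ell(x)\equiv\tau(s|x|)$ and
\[
B_K(c)\equiv\sup_{r\in[-K,K]^d}\E\min\{\ell(W(r)+c),K\}.
\]
Let $E_K$ be the set of minimizers of the continuous function $B_K$ on $[-K,K]$.

First, we show that $\operatorname{dist}(\hat c_K,E_K)\to_P0$. Since $\hat\beta-\beta_0=o_P(\varepsilon_n)$, we have $P\{\hat s=s\}\to1$ and $\hat g_n\to_P\gz$ uniformly on bounded sets. By Chebyshev's inequality conditional on the data, the average in $\hat B_K$ converges in probability to the expectation in $B_K$ for each $(c,r)$. Both are Lipschitz in $(c,r)$ with a fixed constant, so the convergence is uniform on $[-K,K]^{d+1}$. The claim follows because $\eta_n\to0$.

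Second, $B(\cdot\,;s)$ has at most one minimizer among constants. Suppose $c\ne c'$ are minimizers, with midpoint $\bar c$. The function
\[
G(x)\equiv\tfrac12\ell(x+c)+\tfrac12\ell(x+c')-\ell(x+\bar c)
\]
is continuous and nonnegative. It is not identically zero, since $\ell$ tends to infinity in both directions and so cannot be affine along a two-sided arithmetic progression. Let $A\equiv\one^\top\Sigma^{-1}Z/\one^\top\Sigma^{-1}\one$, which is a nondegenerate normal variable independent of $Z'\equiv Z-A\one$. By translation equivariance, $W(r)-A$ is a function of $Z'$ bounded in absolute value by $\operatorname{Lip}(g)\|Z'\|$. Hence
\[
\inf_r\E\,G(W(r))\ge P\{\operatorname{Lip}(g)\|Z'\|\le1\}\inf_{|t|\le1}\E\,G(A+t)>0 .
\]
This gives $B(\bar c;s)<B^*(s)$, a contradiction.

Third, $B_K(c)\uparrow B(c;s)$ as $K\uparrow\infty$. For any $t_K\in E_K$ and fixed $K_0$, it follows that $\limsup_KB_{K_0}(t_K)\le\limsup_KB_K(t_K)\le B^*(s)$. Since $B_{K_0}(c)\to K_0$ as $|c|\to\infty$, the choice $K_0>B^*(s)$ shows that $t_K$ stays bounded. Each limit point $c^*$ satisfies $B_{K_0}(c^*)\le B^*(s)$ for all $K_0$, so it is the unique minimizer. Thus $\sup_{c\in E_K}|c-c^*|\to0$.

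Finally, replacing $\hat c_K$ by $c^*$ in $\tau_M(s|W_n+\hat c_K|)$ and using the first step, we obtain
\[
\uR_M(\tilde\theta_K)\le B(c^*;s)+sC_M\sup_{c\in E_K}|c-c^*|,
\]
and the right side tends to $B^*(s)$.\ $\blacksquare$

\head{Proof of Theorem 1} Let $Z\sim N(0,I_3)$, $X\equiv Z+r$ and $W\equiv g(X)-g(r)$, so that $|W|\le\|Z\|$. Write $m_c(r)\equiv\E(W+c)^2$, $B(c)\equiv\sup_rm_c(r)$ and $B^*\equiv\inf_cB(c)$. Put
\[
S\equiv(X_1+X_2)/2,\qquad D\equiv(X_1-X_2)/\sqrt2,\qquad\mu\equiv\E D .
\]
Then $S$, $D$ and $X_3$ are independent, $D\sim N(\mu,1)$, and $\max\{X_1,X_2\}=S+|D|/\sqrt2$.

\emph{Step 1: $B^*>1$.} Letting $r=(t,0,0)$ and $t\to\infty$ gives $B(c)\ge1+c^2$. The finite convex function $B$ therefore attains its minimum, and it suffices to show that $B(0)>1$. For $t>0$ and $p\equiv P\{Z_1>t\}<1/2$, the median of $Z_1,Z_2,Z_3$ exceeds $t$ with probability $3p^2-2p^3<p$. By symmetry its second moment is less than one. The second moments of the three order statistics sum to three, and those of the two extremes are equal. Hence $m_0(0)>1$.

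\emph{Step 2: the unadjusted risk is large only near triple ties.} Let $\eta\equiv(B^*-1)/3$. The mean squared error of $\max\{X_1,X_2\}$ for $\max\{r_1,r_2\}$ is $\frac12+\frac12\E(|D|-|\mu|)^2\le1$. If $r_1\ge r_2\ge r_3$, then $0\le g(X)-\max\{X_1,X_2\}\le(X_3-X_1)_+$, which tends to zero in $L_2$ as $r_1-r_3\to\infty$. By permutation symmetry, there is $T<\infty$ such that
\begin{equation}\label{far}
m_0(r)\le1+\eta=B^*-2\eta\quad\text{outside }\Gamma\equiv\{r:\max_jr_j-\min_jr_j\le T\}.
\end{equation}
The set $\Gamma$ is compact modulo multiples of $\one$. A positive continuous function of $r$ that is invariant under adding such multiples is therefore bounded away from zero on $\Gamma$.

\emph{Step 3: an oscillation detects the kink.} Fix $c$ with $B(c)=B^*$, and let $\varphi$ be the standard normal density. For $\omega\ge1$ define
\[
u_\omega(X)\equiv\omega^2\cos(\omega D)\,1\{S>X_3\},\qquad p(r)\equiv\sqrt2\,\varphi(\mu)P\{S>X_3\}.
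\]
We claim that, uniformly in $r$,
\begin{equation}\label{osc}
\E[u_\omega(X)(W+c)]=-p(r)+O(1/\omega).
\end{equation}
On $\{S>X_3\}$ we have $W+c=(|D|-|\mu|)/\sqrt2+N$, where $N\equiv S+|\mu|/\sqrt2-g(r)+c$. On that event $|N|\le2\|Z\|+|c|$. By independence, $N$ contributes at most $\omega^2e^{-\omega^2/2}(2\E\|Z\|+|c|)$ in absolute value to the left side of (\ref{osc}).

For the other term, let $q(x)\equiv(|x|-|\mu|)\varphi(x-\mu)$. This function is continuous, and $q'$ jumps by $2\varphi(\mu)$ at zero. Three integrations by parts on each half-line give
\[
\int\omega^2\cos(\omega x)q(x)\,dx=-2\varphi(\mu)+\frac1\omega\int_{x\ne0}\sin(\omega x)q'''(x)\,dx .
\]
Since $|q'''(x)|\le|x-\mu|\,|\varphi'''(x-\mu)|+3|\varphi''(x-\mu)|$, the last integral is bounded uniformly in $\mu$ and $\omega$. Multiplying by $P\{S>X_3\}/\sqrt2$ proves (\ref{osc}).

\emph{Step 4: proof of} (i). We have $m_0\le3$, $p>0$ and $\inf_\Gamma p>0$. By (\ref{far}), there is $a>0$ with $m_0-2ap\le B^*-2\eta$ everywhere. By (\ref{osc}), we can then fix $\omega$ such that
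\[
m_0(r)+2a\E[u_\omega(X)(W+c)]\le B^*-\eta\quad\text{for all }r.
\]
For $0<\epsilon<1$, consider the rule $\delta\equiv g+c+\epsilon(au_\omega-c)$. Expand the square, and use $-2c\E(W+c)=m_0(r)-m_c(r)-c^2$ to get
\begin{align*}
\E(\delta(X)-g(r))^2
&\le(1-\epsilon)m_c(r)+\epsilon\big\{m_0(r)+2a\E[u_\omega(X)(W+c)]\big\}+\epsilon^2(a\omega^2+|c|)^2\\
&\le B^*-\epsilon\eta+\epsilon^2(a\omega^2+|c|)^2 .
\end{align*}
For small $\epsilon$ the last expression is less than $B^*$, which is (\ref{viol}).

\emph{Step 5: proof of} (ii). If $r_j=g(r)$, then $W\ge Z_j$, with strict inequality on an event of positive probability. Hence $\E W$ is positive for all $r$, and it is bounded away from zero on $\Gamma$. From $m_{-t}=m_0-2t\E W+t^2$ and (\ref{far}), we get $B(-t)<B(0)$ for small $t>0$. So $B^*<B(0)$, and there are $r$ and $M$ with $\E\min\{W^2,M\}>B^*$.

By rescaling, the right side of (U) equals $B^*$ for every $\sigma$. At $\beta=\sigma r/\sqrt n$, the truncated loss of $\tilde\theta_M$ is $\min\{(W+\hat c_M/\sigma)^2,M\}$, and $|\hat c_M|\le M$. Therefore
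\[
\uR_M(\tilde\theta_M)\ge\E\min\{W^2,M\}-2M^{3/2}/\sigma,
\]
which exceeds $B^*$ for large $\sigma$.\ $\blacksquare$

\end{document}
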